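\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\BS}{\mathbf{BSR}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[A supermartingale for bounded-size rules]{Bounded-size rules: A supermartingale proof of the barely subcritical bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded-size rule builds a random graph on $n$ vertices by repeatedly keeping one of two random edges. The choice depends on the sizes of the components at the four endpoints, truncated at a fixed level. Each such rule has a critical time $t_c$ at which a giant component appears. Bhamidi, Budhiraja and Wang proved that, for $\gamma<1/4$, with high probability the largest component has size $O((\log n)^4/(t_c-t)^2)$ simultaneously for all $t\le t_c-n^{-\gamma}$. We give a short proof of this theorem, which also allows any $\gamma<1/3$ and any power of the logarithm greater than $2$. A bound on an exponential moment of the component sizes keeps the susceptibility close to its deterministic limit, and this closeness in turn makes the normalized exponential moment a supermartingale. One stopping time joins the two statements. No auxiliary random graph or branching process is needed.
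\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

If uniformly random edges are added to an empty graph on $[n]=\{1,\dots,n\}$, at a rate of $n/2$ per unit time, then the largest component passes from logarithmic to linear size at time $1$ \cite{ER}. Achlioptas asked whether this transition can be postponed when two random edges are offered at each step and only one has to be kept. Bohman and Frieze \cite{BF} showed that it can, by giving preference to edges between isolated vertices. Spencer and Wormald \cite{SW} then studied the following class of rules.

\medskip
\textbf{The bounded-size rule process.}
Let $K\ge0$ be an integer and $\Omega_K=\{1,\dots,K,\varpi\}$. The \emph{type} $c(v)\in\Omega_K$ of a vertex $v$ is the size of its component if this size is at most $K$, and is $\varpi$ otherwise. A rule is a set $F\subseteq\Omega_K^4$. The process $\{\BS(t)\}_{t\ge0}$ starts from the empty graph on $[n]$, and each quadruple $(v_1,v_2,v_3,v_4)\in[n]^4$ carries an independent Poisson clock of rate $1/(2n^3)$. When this clock rings, the edge $(v_1,v_2)$ is added if the current types satisfy $(c(v_1),\dots,c(v_4))\in F$, and the edge $(v_3,v_4)$ is added if they do not.

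\medskip
Let $\CC_i(t)$ be the $i$-th largest component of $\BS(t)$, and let $S(t)=n^{-1}\sum_i|\CC_i(t)|^2$ be the \emph{susceptibility}. The critical time is defined by the following result, which we state in continuous time as in \cite{BBW}. Here ``whp'' means with probability tending to $1$ as $n\to\infty$.

\begin{Theorem}[Theorem 1.1 of \cite{SW}]\label{thm:SW}
For each rule $F$ there are $t_c\in(0,\infty)$ and a function $s_2:[0,t_c)\to[1,\infty)$, with $s_2(t)\to\infty$ as $t\uparrow t_c$, such that the following hold. For fixed $t<t_c$, $S(t)\to s_2(t)$ in probability and $|\CC_1(t)|=O(\log n)$ whp. For fixed $t>t_c$, $|\CC_1(t)|=\Theta(n)$ whp.
\end{Theorem}

This gives no bound when $t$ approaches $t_c$ as $n$ grows. That regime is the subject of this note.

\begin{Theorem}[\textbf{Barely subcritical bound}]\label{thm:main}
Let $F\subseteq\Omega_K^4$, $\gamma\in(0,1/3)$ and $p>2$. There is a constant $B<\infty$ such that, as $n\to\infty$,
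\[
\prob\left\{|\CC_1(t)|\le B\frac{(\log n)^p}{(t_c-t)^2}\ \text{ for all } t\le t_c-n^{-\gamma}\right\}\to1 .
\]
\end{Theorem}

The case $\gamma<1/4$, $p=4$ is the main theorem of Bhamidi, Budhiraja and Wang \cite[Theorem 1.2]{BBW}. Our proof uses Doob's inequality, Gronwall's lemma and optional stopping. Theorem \ref{thm:SW} enters only once, to identify $t_c$ as the first zero of the solution of a differential equation.

\subsection{Organization of the paper}
Section \ref{sec:disc} compares the argument with earlier work, and Section \ref{sec:not} fixes notation. Section \ref{sec:evol} proves one estimate for the susceptibility and one for an exponential moment. Section \ref{sec:proof} combines them.

\section{Discussion}\label{sec:disc}

\subsection{Earlier proofs and optimal scaling}
The proof in \cite{BBW} couples the components of size greater than $K$ with an inhomogeneous random graph whose vertex types are paths. It then needs perturbation estimates for the norms of integral operators on the path space, and a branching process bound from \cite{BBWagg}. As a by-product it describes $t_c$ in terms of these norms; we neither use nor reprove that description. Sen \cite{Sen} refined the same approach and obtained the bound $O(\log n/(t_c-t)^2)$ at any given time $t\le t_c-n^{-\gamma}$, for $\gamma$ below a rule-dependent threshold greater than $1/4$. For the Bohman--Frieze rule his bound holds up to the critical window.

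The sharp result is due to Riordan and Warnke \cite{RW}: for every rule, $|\CC_1(t_c-\eps)|$ is whp asymptotic to a constant times $\eps^{-2}\log(\eps^3n)$ when $\eps\to0$ and $\eps^3n\to\infty$. Their proof combines a two-round exposure argument, partial differential equations and branching process asymptotics. Using their results and tree counting, Kang and Riordan \cite{KR} recently found the limiting fluctuations for the Bohman--Frieze rule in part of this range. Theorem \ref{thm:main} is thus a power of $\log n$ away from the known truth. The contribution of this note is the simplicity of the proof.

\subsection{The method and its sources}
Several ingredients are known. The differential equations for the small components and the susceptibility are those of \cite{SW}, and we compare the process with them in the standard way (see \cite{DN}). The blow-up rate of $s_2$ in Lemma \ref{lem:y} appears in \cite{JS} for the Bohman--Frieze rule and in \cite{BBWamc} in general. Deducing near-critical estimates for the susceptibility, or its reciprocal, from a bound on the largest component is the strategy of Aldous and Pittel \cite{AP} and of \cite{BBWagg,BBWamc}. Evaluating a generating function at a moving point is the method of characteristics, familiar for multiplicative coagulation (see for example \cite{RT}). Generating function equations for bounded-size rules are studied in \cite{DKP,RW}.

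What we add is the converse implication, from the susceptibility to the largest component. It comes from a generator inequality (Lemma \ref{lem:exp}) that holds for every graph on $[n]$, with no error term. Since each quantity now controls the other, neither needs a separate a priori bound. Uniformity in $t$ comes for free from optional stopping.

\subsection{The discrete time process}
Theorem \ref{thm:main} also holds for the graph formed by the first $\lfloor nt/2\rfloor$ edges. Indeed, edges arrive as a Poisson process of rate $n/2$, so by Doob's inequality this graph is whp contained in $\BS(t+n^{-1/3})$ for all $t\le t_c$. It then suffices to apply the theorem with an exponent $\gamma'\in(\gamma,1/3)$ and to multiply $B$ by $4$.

\section{Notation}\label{sec:not}

For a graph on $[n]$, let $k_v$ be the size of the component of $v$, and write $u\sim v$ if $u$ and $v$ lie in the same component. Sums over $u,v$ run over ordered pairs. For a function $f$ on the positive integers, put $\av{f}=\av{f(k)}=n^{-1}\sum_v f(k_v)$. Let $\bar x_i$ be the proportion of vertices of type $i$, let $\bar x=(\bar x_i)_{i\in\Omega_K}$, and set
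\[
L=\max_v k_v,\qquad S=\av{k},\qquad Y=1/S,\qquad Z=(\bar x,Y)\in[0,1]^{K+2}.
\]
Note that $1\le S\le L$ and $\av{k^{j+1}}\le L^jS$ for $j\ge 0$. The values of these quantities at $\BS(t)$ are written $L(t)$, $S(t)$, and so on, and we often omit $t$. Throughout,
\[
\eps=\eps(t)=t_c-t .
\]
The constant $C$ may change from line to line. It depends only on the rule, as do the constants implicit in $O(\cdot)$ and in $\asymp$ (equality up to constant factors).

The partition of $[n]$ into components is a Markov chain on a finite state space. For a function $g$ of the partition, $\cA g$ denotes the sum, over all possible transitions, of the rate times the increment of $g$. The same sum with squared increments is denoted by $\Gamma g$. If $g$ also depends smoothly on $t$, then along the process
\begin{equation}\label{eq:dynkin}
g(t)=g(0)+\int_0^t(\partial_s+\cA)g\,ds+M(t),
\end{equation}
where $M$ is a martingale with predictable quadratic variation $\int_0^t\Gamma g\,ds$.

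\section{Evolution of the component sizes}\label{sec:evol}

For $i,j\in\Omega_K$ define polynomials in $x=(x_l)_{l\in\Omega_K}$ by
\[
q_{ij}(x)=\sum_{l,m\in\Omega_K}x_lx_m\big(\ind\{(i,j,l,m)\in F\}+\ind\{(l,m,i,j)\notin F\}\big),
\]
and let $\kappa_{ij}=(q_{ij}+q_{ji})/2$ and $b=\kappa_{\varpi\varpi}$. If $x$ is a probability vector, then
\begin{equation}\label{eq:kappa}
0\le\kappa_{ij}(x)\le2,\qquad \kappa_{ii}(x)\ge x_i^2,
\end{equation}
where the last bound comes from the term $l=m=i$.

The ordered pair $(u,v)$ is added as an edge at rate $q_{c(u)c(v)}(\bar x)/(2n)$. Write $r_{uv}=\kappa_{c(u)c(v)}(\bar x)$, and let $\Delta_{uv}g$ be the increment of $g$ when the components of $u$ and $v$ merge. Then
\begin{equation}\label{eq:gen}
\cA g=\frac1{2n}\sum_{u\not\sim v}r_{uv}\,\Delta_{uv}g,\qquad
\Gamma g=\frac1{2n}\sum_{u\not\sim v}r_{uv}\,|\Delta_{uv}g|^2 .
\end{equation}
In particular, since $r_{uv}=r_{vu}$,
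\begin{equation}\label{eq:genf}
\cA\av f=\frac1{n^2}\sum_{u\not\sim v}r_{uv}\,k_u\big(f(k_u+k_v)-f(k_u)\big).
\end{equation}

\subsection{Small components and the susceptibility}
Let $j\oplus l$ be the type obtained by merging components of types $j$ and $l$. For $(x,y)\in[0,1]^{K+2}$, put $\pi_j=jx_jy$ for $1\le j\le K$ and $\pi_\varpi=1-\sum_{j=1}^K\pi_j$, and define
\begin{align*}
H_i(x,y)&=\sum_{j=1}^K\sum_{l\in\Omega_K}j\,\kappa_{jl}(x)\,x_jx_l\big(\ind\{j\oplus l=i\}-\ind\{j=i\}\big),\qquad i\in\Omega_K,\\
H_*(x,y)&=-\sum_{j,l\in\Omega_K}\kappa_{jl}(x)\,\pi_j\pi_l .
\end{align*}
Extend the polynomial map $H=((H_i)_{i\in\Omega_K},H_*)$ from the cube to a bounded Lipschitz map on $\mathbb R^{K+2}$. Let $z(t)=(x(t),y(t))$, $t\ge0$, be the solution of
\[
z'=H(z),\qquad z(0)=Z(0).
\]
It does not depend on $n$.

\begin{Lemma}\label{lem:ode}
For every stopping time $\tau\le t_c$,
\[
\E\sup_{t\le\tau}|Z(t)-z(t)|\le\frac Cn\,\E\int_0^\tau L^2Y\,dt+C\left(\frac1n\,\E\int_0^\tau L^2Y^2\,dt\right)^{1/2}.
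\]
\end{Lemma}

\begin{proof}
We first show that every graph on $[n]$ satisfies
\begin{equation}\label{eq:errors}
|\cA Z-H(Z)|\le CL^2Y/n,\qquad \Gamma Z\le CL^2Y^2/n .
\end{equation}

Apply \eqref{eq:genf} to $\bar x_i$. The terms with $k_u>K$ vanish, and the others are at most $2K$ in absolute value. Adding the at most $Kn$ pairs $u\sim v$ with $k_u\le K$ turns the expression into $H_i(Z)$. Hence $|\cA\bar x_i-H_i(Z)|\le2K^2/n$. Also $|\Delta_{uv}\bar x_i|\le2K/n$, so $\Gamma\bar x_i\le4K^2/n$. These bounds suffice because $L\ge LY\ge1$.

For the last coordinate, let $h_{uv}=2k_uk_v/n$, which equals $\Delta_{uv}S$ when $u\not\sim v$. Then $\Delta_{uv}Y=-h_{uv}/(S(S+h_{uv}))$, and so
\[
|\Delta_{uv}Y|\le Y^2h_{uv},\qquad |\Delta_{uv}Y+Y^2h_{uv}|\le Y^3h_{uv}^2 .
\]
At the point $Z$ we have $\pi_j=(Y/n)\sum_{v:\,c(v)=j}k_v$ for every $j\in\Omega_K$. Therefore $H_*(Z)=-(Y^2/2n)\sum_{u,v}r_{uv}h_{uv}$. Moreover,
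\[
\frac1{2n}\sum_{u,v}r_{uv}h_{uv}^2\le\frac{4\av{k^2}^2}{n}\le\frac{4L^2S^2}{n},\qquad
\frac1{2n}\sum_{u\sim v}r_{uv}h_{uv}\le\frac{2\av{k^3}}{n}\le\frac{2L^2S}{n}.
\]
By \eqref{eq:gen} it follows that $|\cA Y-H_*(Z)|\le6L^2Y/n$ and $\Gamma Y\le4L^2Y^2/n$. This proves \eqref{eq:errors}.

Now let $M$ be the martingale in \eqref{eq:dynkin} for $g=Z$. Gronwall's lemma gives
\[
\sup_{t\le\tau}|Z(t)-z(t)|\le C\int_0^\tau|\cA Z-H(Z)|\,dt+C\sup_{t\le\tau}|M(t)|,
\]
and Doob's inequality gives $\E\sup_{t\le\tau}|M(t)|^2\le4\,\E\int_0^\tau\Gamma Z\,dt$. Inserting \eqref{eq:errors} completes the proof.
\end{proof}

The next lemma shows that $y$ has a simple zero at $t_c$. Let $b_c=b(x(t_c))$.

\begin{Lemma}\label{lem:y}
For $t\in[0,t_c]$ we have $y(t)=b_c\eps+O(\eps^2)$ and $y(t)\asymp\eps$.
\end{Lemma}

\begin{proof}
Fix $t<t_c$ and let $\tau=t\wedge\inf\{s:L(s)>n^{1/4}\}$. The bound in Lemma \ref{lem:ode} is then $O(n^{-1/4})$, and $\tau=t$ whp by Theorem \ref{thm:SW}. So $Z(t)\to z(t)$ in probability. It follows that $x(t)$ is a probability vector and that $y(t)=1/s_2(t)\in(0,1]$. Letting $t\uparrow t_c$ gives $y(t_c)=0$, and hence $y'(t_c)=H_*(x(t_c),0)=-b_c$. As $y'$ is Lipschitz, this proves the first claim.

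Since $y>0$ on $[0,t_c)$, the second claim follows if $b_c>0$. By \eqref{eq:kappa} it is enough to show that $x_\varpi(t_c)>0$. This is trivial if $K=0$. Otherwise, \eqref{eq:kappa} and the formula for $H_i$ show that, on $[0,t_c]$,
\[
(e^{2Kt}x_1)'\ge0,\qquad (e^{2Kt}x_{j\oplus j})'\ge x_j^4\quad(1\le j\le K).
\]
Starting from $x_1(0)=1$ and doubling the index until it exceeds $K$, we find in turn that $x_1,x_{1\oplus1},\dots,x_\varpi$ are positive on $(0,t_c]$.
\end{proof}

\subsection{An exponential moment}
Define
\[
\beta=b(\bar x)+8KY\le 2+8K .
\]
For the upper bounds that we need, all the rates $r_{uv}$ can be replaced by this one number.

\begin{Lemma}\label{lem:beta}
Let $f,g\ge0$ be such that $f(k)/k$ and $g(k)/k$ are nondecreasing. Then
\[
\frac1{n^2}\sum_{u,v}r_{uv}f(k_u)g(k_v)\le\beta\av f\av g .
\]
\end{Lemma}

\begin{proof}
Suppose $k_u\le K$. If $k_v\le K$, then $k_vf(k_u)\le Kf(k_u)$. If $k_v>K$, then $k_vf(k_u)\le k_uf(k_v)\le Kf(k_v)$. Thus, for all $u$ and $v$,
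\[
k_vf(k_u)\ind\{k_u\le K\}\le K\big(f(k_u)+f(k_v)\big).
\]
Averaging over $u,v$ and dividing by $S$ gives $\av{f(k)\ind\{k\le K\}}\le2KY\av f$, and the same holds for $g$. Now use $r_{uv}\le b(\bar x)+2\cdot\ind\{k_u\le K\}+2\cdot\ind\{k_v\le K\}$.
\end{proof}

Let $\psi(s)=e^s-1-s$. For $\theta>0$ put
\[
R_\theta=\av{\psi(\theta k)},\qquad D_\theta=\theta\,\partial_\theta R_\theta=\av{\theta k(e^{\theta k}-1)} .
\]
Comparing power series shows that $0\le R_\theta\le D_\theta/2$.

\begin{Lemma}\label{lem:exp}
For every graph on $[n]$ and every $\theta>0$,
\[
\cA R_\theta\le\beta\Big(\frac32S+\frac{R_\theta}{\theta}\Big)D_\theta .
\]
\end{Lemma}

\begin{proof}
Substitute the identity $\psi(s+s')-\psi(s)=(e^s-1)(e^{s'}-1)+\psi(s')$ into \eqref{eq:genf}. All terms are nonnegative, so including the pairs $u\sim v$ only increases the sum. By Lemma \ref{lem:beta},
\begin{align*}
\cA R_\theta&\le\beta\av{k(e^{\theta k}-1)}\av{e^{\theta k}-1}+\beta\av k\av{\psi(\theta k)}\\
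&=\beta\,\frac{D_\theta}{\theta}\,(\theta S+R_\theta)+\beta SR_\theta .
\end{align*}
The last term is at most $\beta SD_\theta/2$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Fix $\gamma\in(0,1/3)$ and $p>2$, and let $t_n=t_c-n^{-\gamma}$. In this section $n$ is large and $0\le t\le t_n$. In particular $n^{-1/3}=o(\eps)$, uniformly in $t$.

\subsection{The stopping time}
Suppose that $|Z(t)-z(t)|<n^{-1/3}$. By Lemma \ref{lem:y} and the Lipschitz continuity of $b$ and $x(\cdot)$,
\[
Y\asymp\eps,\qquad Y=b_c\eps+O(\eps^2+n^{-1/3}),\qquad \beta=b_c+O(\eps).
\]
Hence $\beta S-1/\eps=(\beta\eps-Y)/(\eps Y)=O(1+n^{-1/3}\eps^{-2})$. So there is a constant $C_1$, depending only on the rule, such that
\begin{equation}\label{eq:good}
|Z(t)-z(t)|<n^{-1/3}\quad\Longrightarrow\quad
Y\le C_1\eps\quad\text{and}\quad\beta S\le\frac{1+C_1n^{\gamma-1/3}}{\eps}+C_1 .
\end{equation}

Set $\alpha=1/\log n$, $\delta=\alpha^{p-1}$ and $w=\alpha^{1/2}\delta^{3/2}$. Since $p>2$,
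\begin{equation}\label{eq:par}
\delta^2=o(w),\qquad w/\delta=o(\alpha).
\end{equation}
Define
\[
\theta(t)=\delta e^{-2C_1t}\eps^{2+\alpha},\qquad W(t)=\frac{R_{\theta(t)}(t)}{\eps}.
\]
Because $e^{-\gamma}\le\eps^\alpha\le\max(1,t_c)$, we have $\theta(t)\asymp\delta\eps^2$. Finally, let
\[
\sigma=\inf\big\{t\le t_n:\ W(t)\ge w\ \text{ or }\ |Z(t)-z(t)|\ge n^{-1/3}\big\},\qquad\tau=\sigma\wedge t_n,
\]
where $\inf\emptyset=\infty$.

For $t<\sigma$ we have $\psi(\theta L)\le nR_\theta\le nt_cw\le n<\psi(2\log n)$. Therefore
\begin{equation}\label{eq:L}
L(t)\le\frac{2\log n}{\theta(t)}\le B\frac{(\log n)^p}{\eps^2}\qquad(t<\sigma,\ t\le t_n),
\end{equation}
where $B$ depends only on the rule. It remains to show that $\sigma=\infty$ whp. If $\sigma<\infty$, then by right-continuity one of the two conditions defining $\sigma$ holds at time $\tau$. We show that each has probability $o(1)$.

\subsection{The exponential moment stays small}
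Let $t<\tau$. Then $R_\theta/\theta\le\eps w/\theta\le Cw/(\delta\eps)$. Using Lemma \ref{lem:exp} and $R_\theta\le D_\theta/2$, and then \eqref{eq:good}, we obtain
\begin{align*}
\eps\,(\partial_t+\cA)W
&=\cA R_\theta+\frac{\theta'}{\theta}D_\theta+\frac{R_\theta}{\eps}\\
&\le D_\theta\Big(\frac32\beta S+\frac{\beta R_\theta}{\theta}-2C_1-\frac{2+\alpha}{\eps}+\frac1{2\eps}\Big)\\
&\le\frac{D_\theta}{\eps}\Big(\frac32C_1n^{\gamma-1/3}+\frac{Cw}{\delta}-\alpha\Big).
\end{align*}
By \eqref{eq:par}, the last line is negative for large $n$. So, by \eqref{eq:dynkin}, $W(t\wedge\tau)$ is a nonnegative supermartingale. Its initial value is $\psi(\theta(0))/t_c\le C\delta^2$. Markov's inequality and \eqref{eq:par} now give
\[
\prob\{W(\tau)\ge w\}\le C\delta^2/w\to0 .
\]

\subsection{The susceptibility stays close to its limit}
For $t<\tau$ we have both \eqref{eq:L} and $Y\le C_1\eps$. Thus
\begin{align*}
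\int_0^\tau L^2Y\,dt&\le C(\log n)^{2p}\int_0^{t_n}\eps^{-3}\,dt\le Cn^{2\gamma}(\log n)^{2p},\\
\int_0^\tau L^2Y^2\,dt&\le C(\log n)^{2p}\int_0^{t_n}\eps^{-2}\,dt\le Cn^{\gamma}(\log n)^{2p}.
\end{align*}
Since $\gamma<1/3$, Lemma \ref{lem:ode} gives
\[
\E|Z(\tau)-z(\tau)|\le Cn^{2\gamma-1}(\log n)^{2p}+Cn^{(\gamma-1)/2}(\log n)^p=o(n^{-1/3}).
\]
By Markov's inequality, $\prob\{|Z(\tau)-z(\tau)|\ge n^{-1/3}\}\to0$.

Hence $\sigma=\infty$ whp, and on this event \eqref{eq:L} holds for all $t\le t_n$. As $L(t)=|\CC_1(t)|$, Theorem \ref{thm:main} is proved. \qed

\end{document}
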